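\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{Small-World Graphs for High-Dimensional Nearest Neighbor Search:\\ Limits and Separations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graph-based nearest neighbor methods are designed to reach their answer in a few hops. We show that in high dimensions this design is incompatible with worst-case sublinear query time. For any approximation factor $c$ and hop bound $h$, we give $n$ points in $O(c^4h^3\log^3 n)$ Euclidean dimensions and a query distribution on which no graph beats a blind scan by more than a constant factor: for every beam width and stopping rule, the probability of reaching a $c$-approximate nearest neighbor within $h$ hops and $T$ distance computations is $O(T/n)$. We also show that narrow beams take short routes. Hence beam search of width $b$ needs $\Omega(n)$ distance computations in dimension $\tilde O(c^4b^3)$, on every graph, including randomized ones. For $b=1$ this answers negatively, in polylogarithmic dimension, the question of Diwan et al.\ of whether greedy routing can match locality-sensitive hashing. The best previous low-dimensional bound was $\Omega(n^{1/2-\delta})$, for greedy routing only. Linear lower bounds also hold for exact search on uniformly random data. Finally, our hop threshold is sharp up to logarithmic factors: on the same instance, a suitable graph is searched with $\tilde O(h)$ hops and $\tilde O(h^4)$ distance computations. This separates beam search from greedy routing exponentially, with the best graph allowed on each side.
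\end{abstract}

\section{Introduction}

Many of the fastest nearest neighbor systems, among them HNSW \cite{hnsw}, DiskANN \cite{diskann} and NSG \cite{nsg}, build on routing in small-world networks \cite{kleinberg}. The data points $x_1,\dots,x_n\in\R^d$ are the vertices of a directed graph. Given a query $q$, the search begins at a start vertex. It repeatedly \emph{expands} the closest point that it has seen but not yet expanded, by computing the distances from $q$ to that point's out-neighbors. \emph{Beam search} of width $b$ stops once the $b$ closest points seen have all been expanded. The case $b=1$ is \emph{greedy routing}.

Every point that is seen is tied to the start by the chain of edges through which it was discovered. We call this chain its \emph{route}. A small-world graph is meant to deliver the nearest neighbor after few distance computations, at the end of a route with few hops.

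\subsection{Guarantees for Graph-Based Search}

Diwan, Gou, Musco, Musco and Suel \cite{diwan} studied queries that belong to the dataset. They gave graphs of average degree $O(\sqrt{n\log n})$ on which greedy routing finds every such query in two hops, and they showed that this degree is nearly optimal. They then asked for a guarantee for general queries. Can greedy routing, or a variant such as beam search, return a \emph{$c$-approximate nearest neighbor}, a point at distance at most $c\min_i\|q-x_i\|_2$ from $q$, in sublinear time? Locality-sensitive hashing (LSH) does so in time $\tilde O(dn^{1/c^2+o(1)})$, with a randomized data structure that succeeds with good probability on each fixed query \cite{im,ai}.

Positive answers are known when the dimension or the doubling dimension is small \cite{am,ix}, and for random data in certain regimes \cite{laarhoven,ps,lu}. The closest work on the negative side is by Daliri et al.\ \cite{daliri}. They prove that, when the dimension is unrestricted, no graph and no stopping rule achieve query time $o(nd)$. In dimension $O(\log n)$ they prove a bound of $\Omega(n^{1/2-\delta})$ for greedy routing from the best start vertex, for queries in the dataset. They also show that sublinear time becomes possible if Steiner points may be added to the graph.

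Other lower bounds restrict the graph or the start. Indyk and Xu \cite{ix} give hard instances for particular constructions. For random data, Lu \cite{lu} gives sharp bounds for arbitrary graphs when greedy routing must succeed from every start, and for more general searches on threshold and nearest-neighbor graphs.

The regime of most interest is $d=n^{o(1)}$. There, to our knowledge, no polynomial lower bound covers beam search on an arbitrary graph, and no linear lower bound is known even for greedy routing. There is also reason to doubt that the $n^{1/2-\delta}$ bound is robust. Conroy et al.\ \cite{conroy} show that a small change to the greedy rule finds every dataset point with $O(d\log n)$ distance computations.

\subsection{Our Results}

We prove linear lower bounds in this regime. They hold for every directed graph on the data points and every start vertex, chosen with full knowledge of the data and of the query distribution. Throughout, $C$ is a sufficiently large universal constant and $n$ is sufficiently large.

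\begin{theorem}\label{thm:hops}
Let $c\ge1$, $h\ge 1$ and $d\ge Cc^4h^3\ln^3n$. There are $n$ points in $\R^d$ and a query distribution with the following property. For every graph, start vertex, beam width, stopping rule and $T$, the probability that the search sees a $c$-approximate nearest neighbor within $T$ distance computations, by a route of at most $h$ hops, is at most $(3T+2)/n$.
\end{theorem}

Examining $T$ points at random succeeds with probability $T/n$. So in the worst case a search needs either $\Omega(n)$ distance computations or routes of $\tilde\Omega(d^{1/3})$ hops, however wide its beam is. In particular, no graph with routes of $O(\log n)$ hops gives sublinear time once $d\ge\log^7n$. The theorem also covers the layered search of HNSW (see the remark in Section~\ref{sec:claims}).

Our second result makes no assumption about routes.

\begin{theorem}\label{thm:width}
Let $c\ge1$, $b\ge1$ and $d\ge Cc^4b^3\ln^9n$. There are $n$ points in $\R^d$ and a query distribution such that, for every graph and start vertex, beam search of width $b$ sees a $c$-approximate nearest neighbor within $n/10$ distance computations with probability less than $1/2$.
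\end{theorem}

The query distribution does not depend on the graph. By averaging, every \emph{randomized} construction therefore fails on some fixed query, which is the form of guarantee that LSH satisfies. The approximation factor may be very large: greedy routing needs linear time even for $c=d^{1/4}/\mathrm{polylog}\,n$. If a single graph must work for all queries, a much simpler argument gives a lower bound of $n$ already in dimension $O(c^2b\log n)$ (Theorem~\ref{thm:det}).

The same obstacle appears on the most common average-case input, which includes the point set used in \cite{diwan}.

\begin{theorem}\label{thm:random}
Let $x_1,\dots,x_n$ be independent and uniform on the unit sphere of $\R^d$, or on $\{-1,1\}^d$, and let $q$ be uniform on the unit sphere. With probability at least $1-2/n$ over the data, the following hold for every graph and start vertex.
\begin{enumerate}
\item[(i)] If $d\ge Ch^2\ln^3n$, then for every beam width, stopping rule and $T<n$, the exact nearest neighbor is seen within $T$ distance computations and $h$ hops with probability at most $\frac{2T}{n-T}+\frac1n$.
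\item[(ii)] If $d\ge Cb^2\ln^7n$, then beam search of width $b$ sees the exact nearest neighbor within $n/10$ distance computations with probability less than $1/2$.
\end{enumerate}
\end{theorem}

Finally, the restrictions on hops and width in Theorems~\ref{thm:hops} and~\ref{thm:width} cannot be dropped.

\begin{theorem}\label{thm:upper}
Let $h\le n^{1/5}$. The instance of Theorem~\ref{thm:hops} can be chosen so that it has a graph with $\tilde O(nh^3)$ edges and the following property. With probability $1-o(1)$ over the query, beam search of width $O(h^4\log^9n)$ sees the nearest neighbor within $O(h^4\log^9n)$ distance computations, by a route of $O(h\log^{3.5}n)$ hops.
\end{theorem}

Thus a polylogarithmic factor in the number of hops can reduce the cost from $\Omega(n)$ to $\mathrm{poly}(h,\log n)$. Theorem~\ref{thm:width} uses the same instance with $h=\Theta(b\log^2n)$. Taking $b=1$ gives a dataset in polylogarithmic dimension on which greedy routing takes linear time on every graph, while beam search takes polylogarithmic time on some graph. Beam search was known to help on particular graphs \cite{ps,aljazzazi}. We know of no earlier separation of this size that holds against all graphs.

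\smallskip
\noindent\textbf{Techniques.}
Our query is a data point $x_t$, slightly perturbed in a low-dimensional subspace. The perturbation is too small to change the answer, but it nearly determines the order of the other points. The identity of $t$ is visible only as a weak signal in their distances. A search that makes close to $n$ comparisons has many of them reversed by this signal, so its behavior with and without the signal can be very different.

We therefore follow only the route to $t$. Suppose the points of that route move closer to the query, relative to all other points. Then $t$ is found by the same route, and no later. A small translation of the query achieves such a move, with enough margin to make up for deleting the signal. For a short route, the translation changes probabilities by only a constant factor. Without the signal, an average target is seen with probability at most $T/n$.

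Several ingredients have precedents. The translation is the dual certificate of Cand\`es and Tao \cite{ct}. Its use is in the spirit of the classical fact that a monotone event with short witnesses has no sharp threshold. Our bound on the number of expansions resembles the winner-gap arguments of smoothed analysis \cite{bv}. The graph in Theorem~\ref{thm:upper} uses amplification in the style of Moore and Shannon \cite{ms}.

\subsection{Outlook}

The results suggest that a worst-case efficient search graph must look unlike those built today: it has to spend many hops accumulating weak evidence about the query. Explanations of why short routes work in practice must rely on properties of the data.

Our bounds have limits. They do not apply to graphs with Steiner points, or to searches that have both a wide beam and long routes. The constants and logarithmic factors are too large to give predictions at practical sizes. Theorem~\ref{thm:upper} is tight in $h$ for our instance, but we do not claim that the exponent in $d^{1/3}$ is the best possible over all instances.

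\section{Preliminaries}

\noindent\textbf{Notation.}
We identify the data points with $[n]=\{1,\dots,n\}$. In each of our datasets all points have the same norm, so a point is closer to $q$ exactly when its inner product with $q$ is larger. We describe the search in terms of a \emph{score vector} $f\in\R^n$, which for a query $q$ may be any positive multiple of $(\ip{q}{x_i})_{i\in[n]}$. Point $i$ \emph{beats} point $j$ if $f_i>f_j$, or if $f_i=f_j$ and $i<j$. We will often use this observation: if $i$ beats $j$ under $f$ and $f'_i-f_i\ge f'_j-f_j$, then $i$ beats $j$ under $f'$.

\smallskip
\noindent\textbf{Beam Search and Routes.}
Following \cite{aljazzazi}, we write beam search as a fixed traversal together with a stopping rule (Algorithm~\ref{alg:beam}). To \emph{evaluate} a point is to compute its distance to the query. Points that have been evaluated but not expanded form the \emph{frontier}. A run with any width, or with any other stopping rule, is a prefix of the run with $b=\infty$. We call the latter the \emph{full run}.

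\begin{algorithm}[h]
\caption{Beam Search}\label{alg:beam}
\begin{algorithmic}[1]
\State \textbf{Input:} graph $G$ on $[n]$ with ordered adjacency lists, start $s$, scores $f$, width $b$.
\State Evaluate $s$.
\While{the frontier is not empty}
\State Let $v$ be the best point of the frontier.
\If{at least $b$ expanded points beat $v$} \textbf{break} \EndIf
\State Expand $v$: evaluate its unevaluated out-neighbors in order, and make $v$ their \emph{parent}.
\EndWhile
\State \Return the best evaluated point.
\end{algorithmic}
\end{algorithm}

\begin{definition}[Routes]
The \emph{route} of an evaluated point $t$ is the sequence $\pi=(\pi_0=s,\pi_1,\dots,\pi_\ell=t)$ in which each point is the parent of the next. It has $\ell$ \emph{hops}. We write $W_\pi=\{\pi_0,\dots,\pi_{\ell-1}\}$. We say that $t$ is \emph{$(T,h)$-found} under $f$ if it is among the first $T$ points evaluated by the full run and its route has at most $h$ hops.
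\end{definition}

\noindent\textbf{Random Vectors.}
Let $a_1,\dots,a_n\in\R^k$ be unit vectors, and let $A$ be the matrix with these columns. We call the vectors \emph{$h$-isometric} if the Gram matrix of any $4h$ or fewer of them is within $1/5$ of the identity in spectral norm. Part (a) below is the restricted isometry property of sub-Gaussian matrices \cite[Theorem 5.65]{vershynin}. Part (b) is Hoeffding's inequality, or the standard bound on the measure of a spherical cap.

\begin{fact}\label{fact:random}
There is a constant $C_0$ such that the following holds. Let $a_1,\dots,a_n$ be independent and uniform on the unit sphere of $\R^k$, or on $\{\pm k^{-1/2}\}^k$.
\begin{enumerate}
\item[(a)] If $k\ge C_0h\ln n$, the vectors are $h$-isometric with probability at least $1-1/n$.
\item[(b)] For a fixed unit vector $e$, we have $|\ip{a_i}{e}|\le\sqrt{6\ln n/k}$ with probability at least $1-2n^{-3}$. Hence, with probability at least $1-1/n$, we have $|\ip{a_i}{a_j}|\le\sqrt{6\ln n/k}$ for all $i\ne j$.
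\end{enumerate}
\end{fact}

Let $\mu$ be the standard Gaussian measure on $\R^k$. We put
\[
R=2\sqrt{\ln n},\qquad \B=\{u\in\R^k:\|A^\top u\|_\infty\le R\}.
\]
A union bound gives $\mu(\B)\ge1-1/n$. We take $C_0$ large enough that, for $k\ge C_0\ln n$, a vector $u\sim\mu$ satisfies $\sqrt k/2\le\|u\|_2\le2\sqrt k$ with probability at least $1-1/n$.

\section{Lower Bounds}\label{sec:lower}

We first define the hard instance. It has a parameter $\Lambda$ that trades the dimension against the strength of the bound.

\begin{definition}[Hard Instance]\label{def:instance}
Given $c\ge 1$, an integer $h\ge1$, $0<\Lambda\le\ln n$ and $d\ge Cc^4h^3\ln^3n/\Lambda^2$, put
\[
k=\lceil C_0h\ln n\rceil,\quad r=\lceil\log_2n\rceil,\quad m=d-k-r,\quad \epsilon=\frac1{4c},\quad \tau=\frac{\epsilon^2}{\sqrt k},\quad \delta=\frac{\Lambda}{20h\sqrt{\ln n}}.
\]
Independently and uniformly, draw $a_i$ from the unit sphere of $\R^k$, a \emph{label} $\sigma_i$ from $\{\pm1\}^r$, and $z_i$ from $\{\pm m^{-1/2}\}^m$. With $\xi=\sqrt{\tau\delta/(2r)}$, the data points and the query are
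\[
x_i=(\epsilon a_i,\ \xi\sigma_i,\ z_i),\qquad q=(\epsilon u/\sqrt k,\ \xi\sigma_t,\ z_t),
\]
where the \emph{target} $t$ is uniform in $[n]$ and $u\sim\mu$.
\end{definition}

The labels play no role in the lower bounds and are there for Theorem~\ref{thm:upper}. Dividing the inner products by $\tau$, we obtain the scores
\begin{equation}\label{eq:scores}
f_i=\ip{u}{a_i}+g_i,\qquad g_i=\frac{\delta}{2r}\ip{\sigma_t}{\sigma_i}+\frac1\tau\ip{z_t}{z_i}.
\end{equation}
We have $\tau\delta=\Lambda/(320c^2h\sqrt{k\ln n})\le1$. Both $24\ln n/(\tau\delta)^2$ and $k+r$ are $O(c^4h^3\ln^3n/\Lambda^2)$, so the assumption on $d$ gives
\begin{equation}\label{eq:coherence}
\sqrt{6\ln n/m}\ \le\ \tau\delta/2\ \le\ 1/2.
\end{equation}

\begin{theorem}\label{thm:detailed}
With probability at least $1-2/n$ over the data of Definition~\ref{def:instance}, the following hold.
\begin{enumerate}
\item[(i)] With probability at least $1-1/n$ over $q$, the point $x_t$ is the only $c$-approximate nearest neighbor of $q$.
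\item[(ii)] For every graph, start vertex and $T$, the target is $(T,h)$-found with probability at most $(e^\Lambda T+1)/n$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:hops} is the case $\Lambda=1$. Taking $\Lambda=\alpha\ln n$ instead gives a lower bound of $\Omega(n^{1-\alpha})$ in dimension $O(c^4h^3\alpha^{-2}\log n)$. For a constant number of hops, this dimension is logarithmic.

\subsection{Hop Lower Bound}

We need two claims, which are proved in Section~\ref{sec:claims}. The first says that favoring the points of a route can only help that route.

\begin{claim}[Routes are Monotone]\label{clm:route}
Suppose the full run on $f$ evaluates $t$ with route $\pi$, and let $S$ be the set of points that it evaluates before $t$. Suppose that
\[
f'_i-f_i\ \ge\ f'_j-f_j\qquad\text{for all } i\in W_\pi\text{ and } j\in S\setminus W_\pi .
\]
Then the full run on $f'$ evaluates $t$ with route $\pi$, and it evaluates only points of $S$ before $t$.
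\end{claim}

The second says that a few scores can be changed as we like, at little cost in probability.

\begin{claim}[Shifting a Few Scores]\label{clm:shift}
Let $a_1,\dots,a_n$ be $h$-isometric, let $W\subseteq[n]$ with $|W|\le h$, and let $y\in\R^W$. There is $w\in\R^k$ such that:
\begin{enumerate}
\item[(a)] $\ip{w}{a_i}=y_i$ for $i\in W$, and $|\ip{w}{a_j}|\le\|y\|_2/(4\sqrt h)$ for $j\notin W$;
\item[(b)] $\|w\|_2\le\sqrt2\,\|y\|_2$;
\item[(c)] if $K$ is measurable and $\|A^\top u\|_\infty\le R'$ for all $u\in K$, then
\[
\mu(K)\le\exp\!\big(2R'\sqrt h\,\|y\|_2+\|y\|_2^2\big)\,\mu(K+w).
\]
\end{enumerate}
\end{claim}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:detailed}}]
By Fact~\ref{fact:random} and \eqref{eq:coherence}, with probability at least $1-2/n$ the $a_i$ are $h$-isometric and $|\ip{z_i}{z_j}|\le\tau\delta/2\le1/2$ for all $i\ne j$. Fix such a dataset.

For $i\ne t$ we have $\|q-x_i\|_2\ge\|z_t-z_i\|_2\ge1$. If $\|u\|_2\le2\sqrt k$, then $\|q-x_t\|_2\le3\epsilon<1/c$. This proves (i).

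For (ii), fix the graph, the start and $t$. By \eqref{eq:scores}, the scores are $A^\top u+g$, where $g$ does not depend on $u$ and $|g_i|\le\delta$ for all $i\ne t$. For each possible route $\pi$ to $t$ with at most $h$ hops, define
\begin{align*}
K_\pi&=\{u\in\B:\ t\text{ is $(T,h)$-found with route $\pi$ under }A^\top u+g\},\\
K'_\pi&=\{u\in\R^k:\ t\text{ is $(T,h)$-found with route $\pi$ under }A^\top u\}.
\end{align*}
Apply Claim~\ref{clm:shift} with $W=W_\pi$ and $y_i=g_i+2\delta$, so that $\|y\|_2\le3\delta\sqrt h$. Call the resulting vector $w_\pi$.

Let $u\in K_\pi$, and compare $f=A^\top u+g$ with $f'=A^\top(u+w_\pi)$. For $i\in W_\pi$ we have $f'_i-f_i=2\delta$. For $j\notin W_\pi\cup\{t\}$ we have
\[
f'_j-f_j=\ip{w_\pi}{a_j}-g_j\le\tfrac34\delta+\delta\le2\delta .
\]
Claim~\ref{clm:route} now gives $u+w_\pi\in K'_\pi$. By Claim~\ref{clm:shift}(c),
\[
\mu(K_\pi)\le\exp(6R\delta h+9\delta^2h)\,\mu(K'_\pi)\le e^{\Lambda}\mu(K'_\pi),
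\]
because $6R\delta h=0.6\Lambda$ and $9\delta^2h\le0.03\Lambda$.

A run gives $t$ at most one route, so the sets $K'_\pi$ are disjoint. Summing over $\pi$ and adding the probability of $u\notin\B$, we get
\[
\Pr_u\big[t\text{ is $(T,h)$-found under }A^\top u+g\big]\le e^\Lambda\Pr_u\big[t\text{ is $(T,h)$-found under }A^\top u\big]+\frac1n .
\]
The scores $A^\top u$ do not depend on $t$, and at most $T$ points are $(T,h)$-found in any one run. So the probabilities on the right sum to at most $T$ over all $t$. Averaging over $t$ proves (ii).
\end{proof}

\subsection{Beam Width Lower Bound}

To remove the condition on hops, we show that no graph can keep a narrow beam running for long. Each expansion raises the score needed to enter the beam. The increase is unlikely to be tiny, and the scores are bounded.

\begin{claim}[Narrow Beams Stop Early]\label{clm:narrow}
Let $a_1,\dots,a_n$ be $h$-isometric, let $h\ge2b$, and fix $g\in\R^n$ with $\|g\|_\infty\le R$. Fix any graph and start vertex. Let $N$ be the number of expansions made by beam search of width $b$ on the scores $A^\top u+g$, where $u\sim\mu$. Then
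\[
\Pr[N\ge h]\le768\sqrt{b/h}\,\ln n+7/n .
\]
\end{claim}

\begin{proof}
Let $p_1,p_2,\dots,p_N$ be the expanded points, in order. For $b\le j\le N$, let $\theta_j$ be the $b$-th best score among $p_1,\dots,p_j$. Fewer than $b$ earlier points beat $p_j$. So for $j>b$, the $(b+1)$-th best score among $p_1,\dots,p_j$ is $\theta_{j-1}$. Put $\rho=1/(8R\sqrt{bh})$, and call an index $j$ with $b<j\le\min(N,h)$ \emph{large} if $\theta_j-\theta_{j-1}\ge\rho$.

For $u\in\B$, all scores lie in $[-2R,2R]$, so there are at most $4R/\rho=128\sqrt{bh}\ln n$ large indices. Therefore
\begin{equation}\label{eq:large}
\sum_{j=b+1}^h\Pr[j\text{ is large}]\le128\sqrt{bh}\,\ln n+h/n .
\end{equation}

Now fix $j$ with $b<j\le h$. Partition the event $N\ge j$ according to the sequence $p_1,\dots,p_j$ and the set $B$ of its $b$ best points. Let $K$ be one part, and let $W=\{p_1,\dots,p_j\}$. With $\kappa=\sqrt{b/h}$, apply Claim~\ref{clm:shift} to $y=\rho(\mathbf 1_B+\kappa\mathbf 1_W)$, which has $\|y\|_2\le2\rho\sqrt b$.

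Adding the resulting vector $w$ to $u$ raises the scores in $B$ by $\rho+\rho\kappa$, the scores in $W\setminus B$ by $\rho\kappa$, and all other scores by at most $\rho\kappa/2$. For $u\in K$, this preserves the order within $W$, and every point of $W$ still beats the outside points that it beat before. These comparisons determine the first $j$ expansions, including their stopping tests. Hence $K+w\subseteq K$. The shift also increases $\theta_j-\theta_{j-1}$ by exactly $\rho$.

So $K+w$ is contained in $K_{\rm large}$, the subset of $K$ on which $j$ is large. The exponent in Claim~\ref{clm:shift}(c) is at most $4R\rho\sqrt{bh}+4\rho^2b\le\frac12+\frac1{16}<1$. Thus $\mu(K\cap\B)\le3\mu(K_{\rm large})$. Summing over the parts gives
\[
\Pr[N\ge h,\ u\in\B]\le\Pr[N\ge j,\ u\in\B]\le3\Pr[j\text{ is large}].
\]
Sum this over the $h-b\ge h/2$ values of $j$, use \eqref{eq:large}, and add $\Pr[u\notin\B]\le1/n$.
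\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:width}}]
Use Definition~\ref{def:instance} with $\Lambda=1$ and $h=\lceil10^8\,b\ln^2n\rceil$, and fix a dataset as in the proof of Theorem~\ref{thm:detailed}. If the search evaluates $t$ with a route of more than $h$ hops, then it makes more than $h$ expansions up to that moment. This part of the run does not depend on $f_t$. We may therefore set $g_t=0$ and apply Claim~\ref{clm:narrow}, which bounds the probability of this event by $0.08+7/n$. Together with Theorem~\ref{thm:detailed} for $T=n/10$, the probability of success is at most $0.3+0.08+9/n<1/2$.
\end{proof}

\subsection{Lower Bound for Random Data}

For random data there is no planted signal to delete. Instead, we exchange the nearest neighbor with a point that the search has not seen.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:random}}]
Scale the data to unit length, and let $A$ have columns $x_i$. Scaling the query does not change the order of the points, so we may take $q\sim\mu$ and $f=A^\top q$.

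For (i), put $h'=h+1$ and $\eta=\sqrt{6\ln n/d}\le1/8$. By Fact~\ref{fact:random}, with probability at least $1-2/n$ the points are $h'$-isometric and $|\ip{x_i}{x_j}|\le\eta$ for all $i\ne j$. Fix such a dataset, a graph and a start. For distinct $t,t'$ and a route $\pi$ to $t$ with at most $h$ hops, define two sets of queries.
\begin{itemize}
\item $K_{t,t',\pi}$ consists of the $q\in\B$ for which $t$ is the best point, $t$ is $(T,h)$-found with route $\pi$, and $t'$ is not evaluated before $t$.
\item $K'_{t,t',\pi}$ consists of the $q\in\R^d$ for which $t'$ is the best point and $t$ is $(T,h)$-found with route $\pi$.
\end{itemize}
We claim that $\mu(K_{t,t',\pi})\le2\mu(K'_{t,t',\pi})$. We may assume $t'\notin W_\pi$, since otherwise the first set is empty.

Let $\nu=x_t-x_{t'}$, so $\|\nu\|_2^2\ge1$, and let $\Phi q=q-2\ip{q}{\nu}\nu/\|\nu\|_2^2$. This reflection preserves $\mu$ and exchanges the scores of $t$ and $t'$. For $q\in\B$, it changes every other score by at most $\zeta=8R\eta\le R$. In particular, $\|A^\top\Phi q\|_\infty\le2R$.

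Apply Claim~\ref{clm:shift} with parameter $h'$ to the set $W_\pi\cup\{t'\}$, taking $y_i=4\zeta$ on $W_\pi$ and $y_{t'}=6\zeta$. Then $\|y\|_2\le6\zeta\sqrt{h'}$. Let $q\in K_{t,t',\pi}$ and $f'=A^\top(\Phi q+w)$. We have
\begin{gather*}
3\zeta\le f'_i-f_i\le5\zeta\quad(i\in W_\pi),\qquad f'_j-f_j\le2.5\zeta\quad(j\notin W_\pi\cup\{t,t'\}),\\
f'_{t'}=f_t+6\zeta,\qquad f'_t\le f_{t'}+1.5\zeta .
\end{gather*}
Neither $t$ nor $t'$ is evaluated before $t$ under $f$. So Claim~\ref{clm:route} shows that $t$ is $(T,h)$-found with route $\pi$ under $f'$. Since $f_t$ is the largest entry of $f$, the best point under $f'$ is $t'$. Hence $\Phi K_{t,t',\pi}+w\subseteq K'_{t,t',\pi}$. The exponent in Claim~\ref{clm:shift}(c), with $R'=2R$, is at most
\[
24R\zeta h'+36\zeta^2h'\le60R\zeta h'=O\big(h\ln^{3/2}n/\sqrt d\big),
\]
which is at most $\ln2$ by the assumption on $d$. This proves the inequality between the two measures.

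Each $q\in\B$ whose nearest neighbor is $(T,h)$-found lies in at least $n-T$ of the sets $K_{t,t',\pi}$, one for each admissible $t'$. Each $q\in\R^d$ lies in at most $T$ of the sets $K'_{t,t',\pi}$, since $q$ determines $t'$, leaves at most $T$ choices for $t$, and then determines $\pi$. Summing over all triples,
\[
(n-T)\Pr[q\in\B\text{ and its nearest neighbor is $(T,h)$-found}]\le2T .
\]
Adding $\Pr[q\notin\B]\le1/n$ proves (i).

For (ii), apply (i) with $h=\lceil10^8\,b\ln^2n\rceil$ and $T=n/10$, and apply Claim~\ref{clm:narrow} with $g=0$. The probability of success is at most $2/9+0.08+8/n<1/2$.
\end{proof}

\subsection{Claims about Routes and Shifts}\label{sec:claims}

\begin{proof}[\textbf{Proof of Claim~\ref{clm:route}}]
The case $\ell=0$ is trivial. For $0\le j<\ell$, let $E_j$ be the set of points that the run on $f$ expands before $\pi_j$. We prove by induction that the run on $f'$ expands $\pi_j$, and that it expands only points of $E_j$ before $\pi_j$. This holds for $j=0$.

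Assume that it holds for $j$. No point of $E_j$ has an edge to $\pi_{j+1}$, because $\pi_j$ is the parent of $\pi_{j+1}$ under $f$. So $\pi_j$ is also its parent under $f'$.

Now let $j+1<\ell$. Just after expanding $\pi_j$, the run on $f'$ has expanded only points of $E_j\cup\{\pi_j\}\subseteq E_{j+1}$, and $\pi_{j+1}$ is in its frontier. Suppose that it expands a point outside $E_{j+1}$ before $\pi_{j+1}$, and let $x$ be the first such point. The parent of $x$ lies in $E_{j+1}$. So $x$ is in the frontier of the run on $f$ at the moment when that run selects $\pi_{j+1}$. It follows that $x\in S$, and that $\pi_{j+1}$ beats $x$ under $f$.

Moreover $x\notin W_\pi$: at that moment the earlier route points have been expanded, and the later ones have not been evaluated. By the hypothesis, $\pi_{j+1}$ beats $x$ under $f'$ too. This contradicts the selection of $x$ and completes the induction.

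Thus $t$ has route $\pi$ under $f'$. A point evaluated before $t$ under $f'$ is either $s$, or an out-neighbor of $E_{\ell-1}$, or precedes $t$ in the list of $\pi_{\ell-1}$. All such points lie in $S$.
\end{proof}

\begin{proof}[\textbf{Proof of Claim~\ref{clm:shift}}]
We follow the iteration of \cite{ct}, and also track the $\ell_1$ norm of the coefficients. Let $\Gamma=A^\top A-I$. Every submatrix of $\Gamma$ with at most $2h$ rows and at most $2h$ columns has spectral norm at most $1/5$.

Let $\beta^0\in\R^n$ be $y$ extended by zeros. Given $\beta^j$, let $S_j$ consist of $W$ and the $h$ indices outside $W$ at which $\Gamma\beta^j$ is largest in absolute value (all of them, if there are fewer than $h$). Let $\beta^{j+1}$ equal $-\Gamma\beta^j$ on $S_j$ and zero elsewhere. Each $\beta^j$ has at most $2h$ nonzero entries, so $\|\beta^j\|_2\le5^{-j}\|y\|_2$. The residual $\Gamma\beta^j+\beta^{j+1}$ vanishes on $W$, and its entries are at most $\|\beta^{j+1}\|_2/\sqrt h$ in absolute value.

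Put $\beta=\sum_{j\ge0}\beta^j$ and $w=A\beta$. Then
\[
A^\top w=\sum_{j\ge0}(\beta^j+\Gamma\beta^j)=\beta^0+\sum_{j\ge0}(\Gamma\beta^j+\beta^{j+1}).
\]
Since $\sum_{j\ge1}5^{-j}=1/4$, this proves (a). Next,
\[
\|w\|_2\le\sqrt{6/5}\cdot\tfrac54\|y\|_2\le\sqrt2\|y\|_2,\qquad \|\beta\|_1\le\sqrt{2h}\cdot\tfrac54\|y\|_2\le2\sqrt h\|y\|_2 .
\]
The first inequality is (b). For (c), the Gaussian density at $u$ is $\exp(\ip{u}{w}+\|w\|_2^2/2)$ times the density at $u+w$, and $\ip{u}{w}\le\|A^\top u\|_\infty\|\beta\|_1$.
\end{proof}

\noindent\textbf{Remark (Layers).}
HNSW first runs greedy routing in a sequence of upper graphs, each run starting where the last one ended, and then runs Algorithm~\ref{alg:beam} in its bottom graph. Theorem~\ref{thm:detailed} holds for this search as well, if the route of $t$ also lists the points visited in the upper graphs. The shift in its proof raises all of $W_\pi$ by exactly the same amount, and raises the other points seen before $t$ by no more. Each decision in an upper graph selects a route point as the best of a set, so it is unchanged. In the proof of Claim~\ref{clm:route}, the point $x$ may now be an upper route point, but it then still loses to $\pi_{j+1}$. The same reasoning covers the opportunistic greedy search of \cite{conroy}, in which every decision selects a route point as the best of a set.

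\subsection{Lower Bound for Deterministic Guarantees}

If the query may be chosen after the graph, it can trap the beam directly. This gives a better dependence on the dimension.

\begin{theorem}\label{thm:det}
Let $b<n$ and $d\ge Cc^2b\ln n$. There are $n$ points in $\R^d$ such that, for every graph and start vertex, there is a query on which beam search of width $b$ either evaluates no $c$-approximate nearest neighbor or evaluates all $n$ points.
\end{theorem}

\begin{proof}
By Fact~\ref{fact:random}, there are $b$-isometric unit vectors $x_i$ with $|\ip{x_i}{x_j}|\le\eta=\sqrt{6\ln n/d}\le 1/2$ for all $i\ne j$. If some point is unreachable from $s$, use it as the query.

Otherwise, run breadth-first search from $s$ for $b$ expansions, and let $W=\{p_1,\dots,p_b\}$ be the expanded points. Let $t$ be a point that it has not seen, or, if it has seen all points, the one seen last. In both cases $t\notin W$. Apply Claim~\ref{clm:shift} with $y_{p_j}=(3+1/j)\eta-\ip{x_t}{x_{p_j}}$, and let $q=x_t+w$.

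We have $\|w\|_2\le5\eta\sqrt{2b}<1/(c+1)$, and the data points are at distance at least $1$ from each other. So $x_t$ is the only $c$-approximate nearest neighbor. Point $p_j$ has score $(3+1/j)\eta$, while every point outside $W\cup\{t\}$ has score at most $\eta+5\eta/4<3\eta$. Until it sees $t$, beam search therefore expands $p_1,\dots,p_b$ in order and then stops. It either misses $t$ or evaluates $t$ after all other points.
\end{proof}

\section{Upper Bound}\label{sec:upper}

We now prove Theorem~\ref{thm:upper}, for the instance of Definition~\ref{def:instance} with $\Lambda=1$. The graph is a binary tree that reads the label $\sigma_t$ one coordinate at a time. A single data point says very little about a coordinate, so each tree edge is replaced by a long block of data points. The search percolates through a block when the corresponding coordinate agrees with $\sigma_t$, and dies out in it otherwise.

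Put $\gamma=\delta/(64r)$, so that $1/\gamma=O(h\log^{1.5}n)$. The following claim is proved in Appendix~\ref{app}.

\begin{claim}[One Point Gives a Biased Coin]\label{clm:coin}
Fix $t,\sigma_t,z_t$, and fix $u$ with $\sqrt k/2\le\|u\|_2\le2\sqrt k$. Let $i\ne t$, and condition on one label coordinate $\sigma_{i,j}$. Then $\Pr[f_i>0]\ge\frac12+\gamma$ if $\sigma_{i,j}=\sigma_{t,j}$, and $\Pr[f_i>0]\le\frac12-\gamma$ otherwise.
\end{claim}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:upper}}]
Let
\[
L=\lceil2\ln n/\gamma\rceil+1,\qquad M=\lceil9\ln n/\gamma^2\rceil,\qquad J=\lceil2M/\gamma\rceil,
\]
and let $H$ be the largest integer with $3LJ\cdot2^H\le n$. Then $H\le r$, and $HLJ=O(h^4\log^9n)=o(n)$.

\smallskip
\noindent\textbf{Construction.}
Take a complete binary tree of height $H$, in which the two edges below each internal node are marked $+1$ and $-1$. Reserve a separate \emph{group} of $3LJ$ indices for each internal node, and one more index for the start $s$.

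Split the group of a node at depth $j-1$ according to the label coordinate $\sigma_{i,j}$. By Hoeffding's inequality, with probability $1-o(1)$ both signs occur at least $LJ$ times in every group. The first $LJ$ points with each sign form the \emph{block} of the tree edge with that mark. Arrange each block in $L$ layers of $J$ points, and add the following directed edges.
\begin{itemize}
\item Join $s$ to every point in the first layers of the two top blocks.
\item For any two consecutive layers on a root-to-leaf path, include each edge from the earlier layer to the later one independently with probability $2/J$.
\item For each leaf, join every point in the last layer of its block to all points whose label begins with the $H$ marks on the path to that leaf. Call these the \emph{final edges}.
\end{itemize}
There are $O(nJ)=\tilde O(nh^3)$ edges.

\smallskip
\noindent\textbf{Percolation.}
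The label $\sigma_t$ selects a root-to-leaf path. Call the $H$ blocks on this path \emph{agreeing}, and call their $H$ siblings \emph{disagreeing}. An index in a group at depth $j$ has a label that leads to its own group with probability $2^{-j}$. So $t$ belongs to a group on its own path with probability at most $3HLJ/n=o(1)$.

Assume that it does not, and that $u$ satisfies the hypothesis of Claim~\ref{clm:coin}. Condition on $t$, on the query, and on the coordinates used to split the groups. For points $i$ in these $2H$ blocks, the events $f_i>0$ are then independent of each other and of the edges between layers. Call such a point \emph{active} if $f_i>0$ and it has an edge from $s$ or from an active point of the preceding layer.

In a disagreeing block, the expected number of active points shrinks from each layer to the next by a factor of at most $J\cdot\frac2J\cdot(\frac12-\gamma)=1-2\gamma$. So its last layer contains an active point with probability at most $J(1-2\gamma)^{L-1}\le n^{-3}$.

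Now consider a layer of an agreeing block, and suppose that the preceding layer has at least $M$ active points. Then each of its points is active independently, with probability at least
\[
\Big(\frac12+\gamma\Big)\Big(1-\Big(1-\frac2J\Big)^{M}\Big)\ \ge\ (1+2\gamma)\frac MJ\Big(1-\frac MJ\Big)\ \ge\ (1+\gamma)\frac MJ,
\]
where we used $M/J\le\gamma/2$. The same lower bound holds in the first layer after $s$. By a Chernoff bound, the layer has fewer than $M$ active points with probability at most $e^{-\gamma^2M/3}\le n^{-3}$.

Hence, with probability $1-o(1)$, no disagreeing block has an active point in its last layer, and there is a path $P$ of active points that leads from $s$ to the last layer of the bottom agreeing block. Also $n2^{-H}<6LJ$. So by another Chernoff bound, with probability $1-o(1)$ only $O(LJ)$ labels share their first $H$ coordinates with $\sigma_t$.

\smallskip
\noindent\textbf{The Search.}
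Run beam search with width $b=2HLJ+1$, and consider the period before it first follows a final edge. During this period, after $s$ is expanded, the frontier always contains a point of $P$, which has a positive score. So every point selected has a positive score. By induction, every point selected is active, and every point evaluated other than $s$ lies in one of the $2H$ blocks. At most $b$ points are evaluated, so the stopping rule does not apply.

The search therefore goes on until it expands an active point that has final edges. This point lies in the bottom agreeing block, so its expansion evaluates $t$. By then $O(HLJ)=O(h^4\log^9n)$ points have been evaluated, and the route of $t$ has $HL+1=O(h\log^{3.5}n)$ hops.

We have shown success with probability $1-o(1)$ over the data, the graph and the query together. By Markov's inequality, we can fix a dataset and a graph that succeed with probability $1-o(1)$ over the query and that also satisfy Theorem~\ref{thm:detailed}. By part (i) of that theorem, $x_t$ is the nearest neighbor with probability $1-o(1)$.
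\end{proof}

\begin{thebibliography}{99}\small

\bibitem{aljazzazi} Y. Al-Jazzazi, H. Diwan, J. Gou, C. Musco, C. Musco, and T. Suel. Distance adaptive beam search for provably accurate graph-based nearest neighbor search. arXiv:2505.15636, 2025.

\bibitem{ai} A. Andoni and P. Indyk. Near-optimal hashing algorithms for approximate nearest neighbor in high dimensions. \emph{Communications of the ACM}, 51(1), 2008.

\bibitem{am} S. Arya and D. M. Mount. Approximate nearest neighbor queries in fixed dimensions. In \emph{SODA}, 1993.

\bibitem{bv} R. Beier and B. V\"ocking. Typical properties of winners and losers in discrete optimization. \emph{SIAM Journal on Computing}, 35(4), 2006.

\bibitem{ct} E. J. Cand\`es and T. Tao. Decoding by linear programming. \emph{IEEE Transactions on Information Theory}, 51(12), 2005.

\bibitem{conroy} J. Conroy, M. Daneshvaramoli, C. Musco, C. Musco, and J. Spalding-Jamieson. Balanced Voronoi partitions, self-approaching sequences, and applications to efficiently navigable graphs. arXiv:2611.32667, 2026.

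\bibitem{daliri} M. Daliri, M. Daneshvaramoli, P. Dutta, E. Liberty, C. Musco, C. Musco, and T. Suel. On worst-case guarantees for graph-based nearest-neighbor search. arXiv:2610.38133, 2026.

\bibitem{diwan} H. Diwan, J. Gou, C. Musco, C. Musco, and T. Suel. Navigable graphs for high-dimensional nearest neighbor search: Constructions and limits. In \emph{NeurIPS}, 2024.

\bibitem{nsg} C. Fu, C. Xiang, C. Wang, and D. Cai. Fast approximate nearest neighbor search with the navigating spreading-out graph. \emph{Proceedings of the VLDB Endowment}, 12(5), 2019.

\bibitem{im} P. Indyk and R. Motwani. Approximate nearest neighbors: Towards removing the curse of dimensionality. In \emph{STOC}, 1998.

\bibitem{ix} P. Indyk and H. Xu. Worst-case performance of popular approximate nearest neighbor search implementations: Guarantees and limitations. In \emph{NeurIPS}, 2023.

\bibitem{kleinberg} J. Kleinberg. The small-world phenomenon: An algorithmic perspective. In \emph{STOC}, 2000.

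\bibitem{laarhoven} T. Laarhoven. Graph-based time-space trade-offs for approximate near neighbors. In \emph{SoCG}, 2018.

\bibitem{lu} K. Lu. Sharp limits of graph-based nearest neighbor search on the sphere. arXiv:2611.07603, 2026.

\bibitem{hnsw} Y. A. Malkov and D. A. Yashunin. Efficient and robust approximate nearest neighbor search using hierarchical navigable small world graphs. \emph{IEEE Transactions on Pattern Analysis and Machine Intelligence}, 42(4), 2020.

\bibitem{ms} E. F. Moore and C. E. Shannon. Reliable circuits using less reliable relays. \emph{Journal of the Franklin Institute}, 262, 1956.

\bibitem{ps} L. Prokhorenkova and A. Shekhovtsov. Graph-based nearest neighbor search: From practice to theory. In \emph{ICML}, 2020.

\bibitem{diskann} S. J. Subramanya, Devvrit, R. Kadekodi, R. Krishnaswamy, and H. V. Simhadri. DiskANN: Fast accurate billion-point nearest neighbor search on a single node. In \emph{NeurIPS}, 2019.

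\bibitem{vershynin} R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing: Theory and Applications}. Cambridge University Press, 2012.

\end{thebibliography}

\appendix

\section{Omitted Proofs}\label{app}

\begin{proof}[\textbf{Proof of Claim~\ref{clm:coin}}]
By \eqref{eq:scores}, we can write
\[
f_i=\frac{\delta}{2r}\sigma_{t,j}\sigma_{i,j}+Y+Y',
\]
where $Y=\ip{u}{a_i}$ and $Y'$ collects the remaining terms of $g_i$. The variables $Y$ and $Y'$ are independent and symmetric. By Fact~\ref{fact:random}(b) and \eqref{eq:coherence}, we have $|Y'|\le\delta\le1/20$ with probability at least $1/2$.

A coordinate of a uniform unit vector in $\R^k$ has density $c_k(1-x^2)^{(k-3)/2}$, where $c_k\ge\sqrt{(k-2)/(2\pi)}\ge\sqrt k/4$. For $|x|\le1/\sqrt k$, this density is at least $\sqrt k/8$. Since $\sqrt k/2\le\|u\|_2\le2\sqrt k$, the density of $Y$ is at least $1/16$ on $[-1/2,1/2]$. Therefore
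\[
\Pr\Big[|Y+Y'|<\frac{\delta}{2r}\Big]\ge\frac12\cdot\frac{\delta}{r}\cdot\frac1{16}=2\gamma .
\]
The sum $Y+Y'$ is symmetric and has a density. So $\Pr[f_i>0]$ equals $\frac12$ plus half of this probability when $\sigma_{i,j}=\sigma_{t,j}$, and $\frac12$ minus half of it otherwise.
\end{proof}

\end{document}
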